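\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate, esint}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ss}{{\mathbb S}}
\newcommand{\p}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Isolated singularities with a general nonlinearity]{Symmetry and its failure around an isolated singularity for semilinear elliptic equations with a general nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider positive solutions of
\[
-\Delta u=f(u)\quad\text{in }B_1\setminus\{0\}\subset\R^n,\qquad n\geq 3,
\]
where $f\geq0$ is continuous and nondecreasing near infinity, with no condition on its growth. We prove that $u$ is asymptotically radial in the mean whenever its spherical average $\bar u$ satisfies
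\[
r^{\frac{n-1}{2}}|\bar u'(r)|\ra\infty\quad\text{as }r\ra0.
\]
For weaker singularities, the conclusions of Gidas--Spruck and Caffarelli--Gidas--Spruck can fail even when $f$ is comparable to a subcritical power. For every $\alpha>\frac n{n-2}$ we find an increasing convex nonlinearity $f(u)=u^\alpha L(\log u)$, with $L$ positive, periodic and real analytic, for which solutions can exceed any prescribed blow-up rate. If $(n-3)\alpha<n+1$, the same equation has a nonsymmetric singularity lying exactly on the above threshold.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Throughout, $n\geq3$ and $B_r\subset\R^n$ is the open ball of radius $r$ about the origin. We investigate the positive solutions $u\in C^2(B_1\setminus\{0\})$ of
\begin{equation}\label{eq:main}
-\Delta u=f(u)\quad\text{in }B_1\setminus\{0\},
\end{equation}
under the sole assumption that
\begin{equation}\label{eq:f}
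f:(0,\infty)\ra[0,\infty)\text{ is continuous, and nondecreasing near infinity.}
\end{equation}
The average of $u$ over $\p B_r$ is denoted by $\bar u(r)$. We call $u$ {\it asymptotically radial} if $u(x)=(1+o(1))\bar u(|x|)$ as $x\ra0$.

For $f(u)=u^\alpha$ with $\frac n{n-2}<\alpha<\frac{n+2}{n-2}$, Gidas and Spruck \cite{GS} proved that $u(x)=O(|x|^{-2/(\alpha-1)})$ and classified the singularities. Caffarelli, Gidas and Spruck \cite{CGS} then showed that isolated singularities are asymptotically radial if $f$ is locally Lipschitz and nondecreasing, grows at least like $t^{n/(n-2)}$, and
\begin{equation}\label{eq:cgs}
t^{-\frac{n+2}{n-2}}f(t)\text{ is nonincreasing for large }t.
\end{equation}
Starting from this theorem, Ghergu, Kim and Shahgholian \cite{GKS} found the exact behavior of solutions for $f(u)=u^\alpha|\log u|^\beta$, and pointed to more general slowly varying factors. Condition \eqref{eq:cgs} is what allows planes to be moved after a Kelvin transform. Our purpose is to find out what remains true without it.

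The positive part of the answer depends on the strength of the singularity and not on $f$. To state it, we measure oscillations on $\p B_r$ by
\[
\omega(r)=r\int_r^{1/2}|\bar u'(t)|\,\frac{dt}t .
\]
One always has $\omega(r)\leq\bar u(r)$. If $|\bar u'|$ behaves like a negative power of $r$, then $\omega(r)$ is comparable to $r|\bar u'(r)|$.

\begin{theorem}\label{th1}
Assume \eqref{eq:f}, and let $u$ be a positive solution of \eqref{eq:main} such that
\begin{equation}\label{eq:strong}
\lim_{r\ra0}r^{\frac{n-1}2}|\bar u'(r)|=\infty.
\end{equation}
\begin{enumerate}[(i)]
\item As $r\ra0$, we have $\min_{\p B_r}u=\bar u(r)+o(\omega(r))$ and
\begin{equation}\label{eq:mean}
\fint_{\p B_r}|u-\bar u(r)|\,d\sigma=o(\omega(r)).
\end{equation}
\item If in addition $|x|^2f(u(x))=O(\bar u(|x|))$, then $u$ is asymptotically radial.
\end{enumerate}
\end{theorem}

The nonlinearity may be supercritical, and its logarithmic slope may oscillate across $\frac{n+2}{n-2}$. For example, let $f$ be nondecreasing and comparable to $t^\alpha$, where $\alpha>1$ and $(n-3)\alpha<n+1$. Then every solution comparable to $|x|^{-2/(\alpha-1)}$ is asymptotically radial.

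The negative part of the answer is that weaker singularities can be wild, even for a very regular $f$.

\begin{theorem}\label{th2}
Let $\alpha>\frac n{n-2}$. There is a positive, periodic, real analytic function $L$ such that $f(t)=t^\alpha L(\log t)$ is increasing and convex, and the following hold.
\begin{enumerate}[(i)]
\item For every continuous $\varphi:(0,1]\ra(0,\infty)$, equation \eqref{eq:main} has a positive solution with $\bar u$ bounded near $0$ and
\[
\limsup_{x\ra0}\frac{u(x)}{\varphi(|x|)}=\infty.
\]
\item If $(n-3)\alpha<n+1$, equation \eqref{eq:main} has a positive solution with $u(x)\ra\infty$ as $x\ra0$ and
\[
C^{-1}\leq r^{\frac{n-1}2}|\bar u'(r)|\leq C\quad\text{for small }r,
\]
for which \eqref{eq:mean} is false.
\end{enumerate}
\end{theorem}

Take $\alpha<\frac{n+2}{n-2}$ in part (i). We see that \eqref{eq:cgs} cannot be replaced by subcritical growth, even for convex $f$: asymptotic symmetry fails, and so does every upper bound. The range of $\alpha$ in (i) is optimal, since $0\leq-\Delta u\leq Cu^{n/(n-2)}$ forces $u=O(|x|^{2-n})$; see \cite{T1}. Part (ii) shows that \eqref{eq:strong} is sharp in every dimension, and that it stays sharp among convex subcritical nonlinearities.

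Two limitations should be noted. The factor $L(\log t)$ is specially constructed and is not slowly varying, so there is no conflict with \cite{GKS}. Also, we do not decide whether the extra hypothesis in Theorem \ref{th1}(ii) can be dropped.

The theory of \cite{CGS} was extended by C. Li \cite{Li} and refined by Korevaar, Mazzeo, Pacard and Schoen \cite{KMPS}. For supercritical powers, Bidaut-V\'eron and V\'eron \cite{BVV} showed that a solution obeying the scale invariant upper bound converges to a profile on the sphere, which is constant when $(n-3)\alpha<n+1$; see also \cite{XY1}. Their argument uses a Lyapunov functional that comes from the homogeneity of $f$. Upper bounds for regularly varying subcritical nonlinearities are due to Souplet \cite{S}. Quittner and Souplet \cite{QS} discuss an $f$ that is comparable to a subcritical power and admits a positive entire solution. The closest predecessor of Theorem \ref{th2}(i) is Taliaferro's construction \cite{T2} of arbitrarily large solutions of the {\it inequalities} $au^\alpha\leq-\Delta u\leq u^\alpha$. There one may prescribe the positions of the peaks. For an autonomous equation, each peak has to be in equilibrium with all the others. We know of no earlier example of this kind for an autonomous equation of subcritical growth.

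Both theorems come from regarding $f(u)$ as a self-attracting mass with potential $u$. Each chord of a superlevel set of $u$ is in equilibrium, and two parallel chords attract each other in the direction that brings their midpoints together. This sign property underlies continuous Steiner symmetrization; see Brock \cite{B} and Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}. It has recently been used for the Lane--Emden conjecture \cite{OAI}, and chords also enter the classification results in \cite{GHPY, XY2}. We borrow that idea. What we add is a local consequence: the force transmitted across a hyperplane stays bounded as the hyperplane approaches the singularity. An asymmetric mass at scale $r$ would transmit a force of order $r^{n-1}\bar u'(r)^2$, and this explains \eqref{eq:strong}. Conversely, we prove Theorem \ref{th2} by gluing infinitely many spikes along a line so that all forces balance. The gluing is a Lyapunov--Schmidt reduction around the ground state of the plasma problem, whose concentrating solutions were studied in \cite{FW}.

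We write $\gamma=1/|\Ss^{n-1}|$ and $G(x)=\frac\gamma{n-2}|x|^{2-n}$, so that $\nabla G(x)=-\gamma x/|x|^n$. The notation $A\asymp B$ means that $A/B$ lies between two positive constants. The constants $C,c>0$ may change from line to line.

\section{Asymptotic Symmetry around a Strong Singularity}\label{section:sym}

In this section $u$ is as in Theorem \ref{th1}, and constants depend only on $n$, $f$ and $u$. Since $u$ is positive and superharmonic away from the origin, the theorem of Brezis and Lions \cite{BL} shows that $u,f(u)\in L^1(B_{1/2})$ and $-\Delta u=f(u)+c_0\delta_0$ for some $c_0\geq0$. In particular $\bar u'\leq0$, and $u$ has a positive lower bound in $B_{1/2}\setminus\{0\}$.

Fix $\tau_0>\max_{1/4\leq|x|\leq1/2}u$ so large that $f$ is nondecreasing on $[\tau_0,\infty)$. Let $\varrho=f(u)-f(\tau_0)$ on $\{u>\tau_0\}\cap B_{1/2}$ and $\varrho=0$ elsewhere, and put
\[
\mu=\varrho\,dx+c_0\delta_0,\qquad M(r)=\mu(B_r).
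\]
The finite measure $\mu$ is supported in $\bar B_{1/4}$, and $u-G*\mu$ has a bounded Laplacian in $B_{1/2}$. Hence
\begin{equation}\label{eq:rep}
u=G*\mu+h,\qquad|\nabla h|\leq C\quad\text{in }B_{1/3}.
\end{equation}
Moreover $r^{n-1}|\bar u'(r)|=\gamma M(r)+O(r^n)$, so \eqref{eq:strong} says that
\begin{equation}\label{eq:theta}
\Theta(r):=r^{-\frac{n-1}2}M(r)\ra\infty\quad\text{as }r\ra0.
\end{equation}

\begin{lemma}\label{lemma:omega}
As $r\ra0$ we have $r=o(\omega(r))$ and
\begin{equation}\label{eq:omega}
\omega(r)\asymp r\int\frac{d\mu(y)}{(r+|y|)^{n-1}}\geq c\,r^{2-n}M(r).
\end{equation}
Furthermore, for small $r$ and $|z|\leq r$,
\begin{gather}
\fint_{\p B_r}|u-\bar u(r)|\,d\sigma\leq C\omega(r),\label{eq:osc}\\
\fint_{\p B_r}|u(x+z)-u(x)|\,d\sigma\leq C\Big(\frac{|z|}r\Big)^{1/2}\omega(r).\label{eq:shift}
\end{gather}
\end{lemma}

\begin{proof}
The integral in \eqref{eq:omega} equals $(n-1)\int_0^\infty M(t)(r+t)^{-n}dt$. Since $M$ is nondecreasing, this is comparable to $\int_r^\infty M(t)t^{-n}dt$. The last integral tends to infinity by \eqref{eq:theta}, and it differs from $\omega(r)/(\gamma r)$ by a bounded quantity. This proves the first two assertions.

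By \eqref{eq:rep} and \eqref{eq:omega}, it suffices to prove \eqref{eq:osc} and \eqref{eq:shift} for $G(\cdot-y)$, with $r(r+|y|)^{1-n}$ in place of $\omega(r)$. For $|y|>4r$ we use the bound on $\nabla G$. For $|y|\leq4r$ we use
\[
|G(x+z-y)-G(x-y)|\leq C|z|^{1/2}\big(|x+z-y|^{\frac32-n}+|x-y|^{\frac32-n}\big),
\]
and the fact that, for $0<a<n-1$, the average of $|x-y'|^{-a}$ over $\p B_r$ is at most $Cr^{-a}$ for every $y'\in\R^n$.
\end{proof}

Fix $e\in\Ss^{n-1}$ and write $x_e=x\cdot e$. For $z\in e^\perp\setminus\{0\}$ and $\tau>\tau_0$, the set $\{u>\tau\}\cap B_{1/2}$ meets the line $z+\R e$ in countably many open segments, which we call {\it chords}. Note that $u=\tau$ at both ends of a chord. We identify a chord $I$ with the interval $(a_I,b_I)$ of values of $x_e$ on it, and we put $c_I=\frac12(a_I+b_I)$.

Let $\pi$ be the measure on chords obtained by summing over the components and integrating with respect to $dz\,df(\tau)$. The endpoints of the chord through $x$ at level $\tau$ are semicontinuous in $(x,\tau)$, so the quantities below are measurable. The layer cake formula reads
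\begin{equation}\label{eq:layer}
\int\psi\varrho\,dx=\int\Big(\int_I\psi\Big)\,d\pi(I).
\end{equation}
For $s>0$ we define
\[
A_e(s)=c_0+\int_{I\subset B_s}|I|\,d\pi(I),
\]
which is the mass carried by the origin and by the chords contained in $B_s$. The next lemma is our substitute for the method of moving planes.

\begin{lemma}\label{lemma:force}
Let $s>0$, $H=\{x_e>s\}$ and $x^*=x-2(x_e-s)e$. There is a function $\nu\geq0$ on $H$ such that
\begin{equation}\label{eq:green}
G*\mu(x)-G*\mu(x^*)\leq\int_H\big[G(x-y)-G(x^*-y)\big]\nu(y)\,dy
\end{equation}
for $x\in H$ with $x^*\neq0$, and
\begin{equation}\label{eq:force}
A_e(s)\int_H\frac{y_e-s}{|y|^n}\,\nu(y)\,dy\leq C.
\end{equation}
\end{lemma}

\begin{proof}
For a chord with $c_I>s$, let $I^*=(a_I^*,b_I)$, where $a_I^*=\max\{a_I,2s-a_I\}$. This is the part of $I\cap H$ whose mirror image does not lie in $I$. Define the densities $\varrho^+$ and $\nu$ by
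\[
\int\psi\varrho^+dx=\int_{c_I>s}\Big(\int_I\psi\Big)d\pi(I),\qquad
\int\psi\nu\,dx=\int_{c_I>s}\Big(\int_{I^*}\psi\Big)d\pi(I).
\]
The kernel in \eqref{eq:green} is nonnegative for $y\in H$ and odd under $y\mapsto y^*$. Its integral over a chord $I$ therefore equals its integral over $I^*$ if $c_I>s$, and is nonpositive if $c_I\leq s$. It is also nonpositive at $y=0$. Thus \eqref{eq:green} follows from \eqref{eq:layer}.

A chord with $c_I>s$ contains a point outside $B_s$, so its level is at most $\sup_{B_{1/2}\setminus B_s}u$. Hence $\varrho^+$ is bounded, and
\[
\iint|\nabla G(x-y)|\,\varrho^+(x)\,dx\,d\mu(y)<\infty.
\]
This justifies the uses of Fubini's theorem below. Since $u$ takes the same value at both ends of a chord, $\int\varrho^+\p_eu\,dx=0$. Since $\p_eG$ is odd, $\int\varrho^+\p_e(G*\varrho^+)\,dx=0$. With $\mu^-=\mu-\varrho^+dx$, we infer from \eqref{eq:rep} that
\begin{equation}\label{eq:flux}
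-\int\varrho^+\p_e(G*\mu^-)\,dx=\int\varrho^+\p_eh\,dx\leq C,
\end{equation}
where $C$ is independent of $s$ and $e$.

The measure $\mu^-$ consists of the atom and of the chords $J$ with $c_J\leq s$. Let $\Psi_J(x)=\int_JG(x-\cdot)$, and let $I$ be a chord with $c_I>s$ on a different line; pairs on the same line form a null set. Along the line of $I$, the function $\Psi_J$ is a convolution of two symmetric decreasing functions. It is therefore a decreasing function of $|x_e-c_J|$. As $|a_I-c_J|\leq|a_I^*-c_J|$, we obtain
\[
-\int_I\p_e\Psi_J=\Psi_J(a_I)-\Psi_J(b_I)\geq\Psi_J(a_I^*)-\Psi_J(b_I)=-\int_{I^*}\p_e\Psi_J\geq0.
\]
The same holds for the atom. We may thus discard in \eqref{eq:flux} all chords $J$ except those contained in $B_s$. For $x\in H$ and $y\in B_s$ we have
\[
-\p_eG(x-y)=\gamma\,\frac{x_e-y_e}{|x-y|^n}\geq\gamma\,\frac{x_e-s}{(2|x|)^n},
\]
and \eqref{eq:force} follows.
\end{proof}

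We write $x^e=x-2x_ee$ for the reflection of $x$ across $e^\perp$, and we set
\[
\mathcal I(e,r)=\fint_{\p B_r}\big(u(x)-u(x^e)\big)_+\,\frac{(x_e)_+}r\,d\sigma(x).
\]

\begin{lemma}\label{lemma:reflect}
If $r$ is small, $0<s<r$ and $A_e(s)>0$, then
\[
\mathcal I(e,r)\leq C\Big(\frac sr\Big)^{1/2}\omega(r)+\frac{Cr}{A_e(s)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, we may replace $u(x)-u(x^e)$ with $u(se+x)-u(se+x^e)$ at the cost of the first term. Observe that $se+x^e=(se+x)^*$. The function $h$ contributes at most $Cr$, and this is at most $Cr/A_e(s)$ because $\mu$ is finite.

To $G*\mu$ we apply \eqref{eq:green}. Let $y\in H$ and $y'=y-se$. The single layer potential of a first spherical harmonic is explicit:
\[
\int_{\p B_r}\big[G(x-y')-G(x^e-y')\big]\frac{(x_e)_+}r\,d\sigma
=\int_{\p B_r}G(x-y')\frac{x_e}r\,d\sigma
=\frac{r^n\,y'_e}{n\max\{r,|y'|\}^n}.
\]
Since $\max\{r,|y'|\}\geq|y|/2$, the contribution of $G*\mu$ is at most $Cr\int_H(y_e-s)|y|^{-n}\nu\,dy$. We conclude by \eqref{eq:force}.
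\end{proof}

It remains to bound $A_e(s)$ from below. The mass in $B_s$ may belong mostly to long chords, so we pass to a smaller ball in which the density is much higher.

\begin{lemma}\label{lemma:anchor}
Let $K>2^n$ and let $s$ be small. There is $t\in(0,s/2)$ with
\begin{equation}\label{eq:t}
t^{-n}M(t)=Ks^{-n}M(s),
\end{equation}
such that $A_e(s)\geq\frac12M(t)$ for all $e$ outside a subset of $\Ss^{n-1}$ of measure at most $C/K$.
\end{lemma}

\begin{proof}
The function $t^{-n}M(t)$ is continuous for $t>0$. It tends to infinity as $t\ra0$ by \eqref{eq:theta}, and it is at most $2^ns^{-n}M(s)$ at $t=s/2$. This gives \eqref{eq:t}.

For $x\in B_t$, let $\ell(x,e)$ be the infimum of $\varrho$ on the segment $x+[0,s/2]e$. In polar coordinates about $x$,
\[
\frac{(s/2)^n}n\int_{\Ss^{n-1}}\ell(x,e)\,de\leq\int_{B_s}\varrho\,dy\leq M(s).
\]
A chord through $x$ that is not contained in $B_s$ contains one of the two segments $x\pm[0,s/2]e$. Such chords therefore contribute at most $\ell(x,e)+\ell(x,-e)$ to $\varrho(x)$. Integrating over $x\in B_t$ and over $e$, we find
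\[
\int_{\Ss^{n-1}}\big(M(t)-A_e(s)\big)_+\,de\leq Ct^ns^{-n}M(s)=\frac CK\,M(t).
\]
Chebyshev's inequality finishes the proof.
\end{proof}

These lemmas combine as follows.

\begin{proof}[Proof of Theorem \ref{th1}]
Fix $x\in\p B_r$. The map $e\mapsto x^e$ sends the measure $r^{-1}|x_e|\,de$ to a constant multiple of $(|x-x'|/r)^{3-n}$ times the normalized surface measure in $x'\in\p B_r$. As $n\geq3$, this density is bounded below. Hence
\begin{equation}\label{eq:average}
\fint_{\p B_r}|u-\bar u(r)|\,d\sigma\leq\fint_{\p B_r}\fint_{\p B_r}|u(x)-u(x')|\,d\sigma\,d\sigma\leq C\int_{\Ss^{n-1}}\mathcal I(e,r)\,de.
\end{equation}

Fix $\e\in(0,1)$ and $K>2^n$. Let $s=\e r$, and take $t$ from Lemma \ref{lemma:anchor}. For the exceptional directions we use the bound $\mathcal I(e,r)\leq C\omega(r)$, which follows from \eqref{eq:osc}. For the other directions we use Lemma \ref{lemma:reflect}. Then \eqref{eq:average} becomes
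\begin{equation}\label{eq:three}
\frac1{\omega(r)}\fint_{\p B_r}|u-\bar u(r)|\,d\sigma\leq C\Big(\e^{1/2}+\frac1K+\frac r{M(t)\,\omega(r)}\Big).
\end{equation}
By \eqref{eq:t} and \eqref{eq:omega}, $t^{-n}M(t)\leq CK\e^{-n}r^{-2}\omega(r)$. In addition,
\[
M(t)^{n+1}\big(t^{-n}M(t)\big)^{n-1}=\Theta(t)^{2n},\qquad r^{n-3}\omega(r)^2\geq c\,\Theta(r)^2.
\]
Consequently, with a constant $c_{\e,K}>0$ independent of $r$,
\[
\Big(\frac{M(t)\,\omega(r)}r\Big)^{n+1}\geq c_{\e,K}\,\Theta(t)^{2n}\,\Theta(r)^2\ra\infty\quad\text{as }r\ra0.
\]
Letting $r\ra0$, and then $\e\ra0$ and $K\ra\infty$, in \eqref{eq:three}, we obtain \eqref{eq:mean}.

Now let $|x|=r$, let $0<\e<1/2$, and let $D$ be the ball of radius $\e r$ about $x$. By \eqref{eq:omega}, we have $\omega(t)\asymp\omega(r)$ and $r|\bar u'(t)|\leq C\omega(r)$ for $r/2\leq t\leq2r$. Therefore \eqref{eq:mean} gives
\[
\Big|\fint_Du\,dy-\bar u(r)\Big|\leq(C\e+o(1))\,\omega(r)\quad\text{as }r\ra0,
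\]
uniformly in $x$. On the other hand, \eqref{eq:main} implies
\[
0\leq u(x)-\fint_Du\,dy\leq C\e^2r^2\sup_Df(u).
\]
The left inequality completes the proof of (i). The right inequality yields (ii), because $\omega\leq\bar u$ and $\bar u(|y|)\leq C\bar u(r)$ in $D$.
\end{proof}

\section{Singularities Formed by a Sequence of Spikes}\label{section:spikes}

Fix $\alpha>\frac n{n-2}$, so that $m:=\frac2{\alpha-1}<n-2$. Choose $q$ and $p$, in terms of $n$ and $\alpha$, with
\[
1<q<\min\Big\{2,\frac n{n-2}\Big\},\qquad\frac n{n-2}<p<\alpha.
\]
Unless stated otherwise, constants in this section depend only on $n$ and $\alpha$. All functions of $x$ are symmetric about the $x_n$-axis.

Let $g(t)=(t-1)_+^q$. Since $q$ is subcritical, there is a positive, radially decreasing solution $w$ of $-\Delta w=w^q$ in a ball $B_R$ that vanishes on $\p B_R$. By scaling, we may assume that $Rw'(R)=2-n$. Set $W=1+w$ in $B_R$ and $W=(R/|x|)^{n-2}$ outside. Then $W=G*g(W)$. With $\mathfrak m=\int g(W)$, we have $W\leq\mathfrak mG$, and equality holds where $W\leq1$.

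Fix a radial function $\chi\in C_c^\infty(B_R)$ with $\chi\geq0$ and $\chi\not\equiv0$, and let $Z=\p_n\chi$. Then
\begin{equation}\label{eq:Z}
\int Z\,\p_nW\,dx=\frac1n\int\chi\,g(W)\,dx>0.
\end{equation}
Let $X$ be the Banach space of continuous functions on $\R^n$ with $\|\phi\|:=\sup|\phi|/W<\infty$.

\begin{lemma}\label{lemma:linear}
If $E$ is measurable and $|E|\leq\delta W^p$, there is a unique pair $(\phi,c)\in X\times\R$ such that
\[
\phi=G*\big(g'(W)\phi+E+cZ\big),\qquad\int\phi Z\,dx=0.
\]
It satisfies $\|\phi\|+|c|\leq C\delta$.
\end{lemma}

\begin{proof}
As $p(n-2)>n$, we have $\|G*E\|\leq C\delta$. The operator $\mathcal K\phi=G*(g'(W)\phi)$ is compact on $X$, because $g'(W)$ is bounded and compactly supported.

To find the kernel of $I-\mathcal K$, expand a decaying solution of $-\Delta\phi=g'(W)\phi$ in spherical harmonics. The regular radial solution is $\frac2{q-1}(W-1)+x\cdot\nabla W$, which does not decay. In degree one, the regular solution is $\psi=-W'>0$. For a component $\phi_l$ of degree $l\geq2$, the quotient $z=\phi_l/\psi$ vanishes at $0$ and at $\infty$. It solves $(r^{n-1}\psi^2z')'=c_lr^{n-3}\psi^2z$ with $c_l>0$, so $z=0$. By axial symmetry, the kernel is spanned by $\p_nW$.

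The functional $\phi\mapsto\int g'(W)\p_nW\,\phi\,dx$ vanishes on the range of $I-\mathcal K$. Its value at $G*Z$ is the positive number in \eqref{eq:Z}. The lemma now follows from the Fredholm alternative and \eqref{eq:Z}.
\end{proof}

We next construct a nonlinearity that resembles $g$ on a geometric sequence of scales.

\begin{lemma}\label{lemma:f}
For every large $\kappa$ there is a positive real analytic function $L$ of period $\log\kappa$ such that $f(t)=t^\alpha L(\log t)$ is increasing and convex, $f(t)\leq3t^\alpha$, and
\begin{equation}\label{eq:f-g}
|f(t)-g(t)|\leq C\kappa^{-c}\,t^p\quad\text{for }0<t\leq3W(0).
\end{equation}
\end{lemma}

\begin{proof}
Let $f_0(t)=\sum_{j\in\mathbb Z}\kappa^{j\alpha}g(\kappa^{-j}t)$. The $j$-th term vanishes unless $\kappa^j<t$, and it is at most $\kappa^{j(\alpha-q)}t^q$. Thus, for large $\kappa$, the function $f_0$ is positive, increasing and convex, with $f_0(\kappa t)=\kappa^\alpha f_0(t)$ and $f_0(t)\leq2t^\alpha$. For $t\leq\kappa$,
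\[
0\leq f_0(t)-g(t)\leq2t^q\min\{t,\kappa^{-1}\}^{\alpha-q}\leq2\kappa^{p-\alpha}t^p.
\]
Let $L$ be the convolution of the continuous periodic function $s\mapsto e^{-\alpha s}f_0(e^s)$ with a Gaussian, chosen so narrow that $|f-f_0|\leq\kappa^{-1}t^\alpha$. Then $f$ is an average of the functions $e^{\alpha a}f_0(e^{-a}t)$, so it is increasing and convex.
\end{proof}

We call $\rho>0$ a {\it scale} if $\rho^{-m}$ is an integer power of $\kappa$. For a scale $\rho$, we have $f(\rho^{-m}t)=\rho^{-m-2}f(t)$, so the map $u\mapsto\rho^mu(\rho\,\cdot)$ preserves solutions. It is therefore enough to solve the equation in some small punctured ball.

Let $0\leq\beta<m$ and $b(x)=|x|^{-\beta}$, and let $r_0,\e>0$ be small. A {\it configuration} is a sequence of scales $\rho_i$ together with distinct points $x_i\ra0$ on the $x_n$-axis, with $0<|x_i|\leq r_0/2$. Let $d_i$ be the distance from $x_i$ to the set consisting of the origin and the other points. Put
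\[
W_i(x)=\rho_i^{-m}W\Big(\frac{x-x_i}{\rho_i}\Big),\qquad
Z_i(x)=\rho_i^{-m-2}Z\Big(\frac{x-x_i}{\rho_i}\Big),
\]
and let $\mu_i=\mathfrak m\rho_i^{n-2-m}$ and $b_i=b(x_i)$. The configuration is {\it admissible} if
\begin{equation}\label{eq:adm}
\rho_i^mb_i\leq\e\quad\text{for all }i,\qquad
\sum_i\frac{\mu_i}{(d_i+|x-x_i|)^{n-2}}\leq\e\,b(x)\quad\text{for }0<|x|\leq r_0.
\end{equation}
In that case $\sum\mu_i<\infty$. Moreover, $D_i=\{W_i>b_i\}$ is a ball about $x_i$ that contains the support of $Z_i$. Taking $x=x_i$ in \eqref{eq:adm}, we see that its radius is at most $C\e^{1/(n-2)}d_i$.

Let $\eta>0$ be small. A {\it state} consists of an admissible configuration, functions $\phi_i\in X$ with $\|\phi_i\|\leq\eta$, and a function $v\in C(\bar B_{r_0}\setminus\{0\})$ with $0\leq v\leq b$. To a state we associate
\[
u=v+\sum_iU_i,\qquad U_i(x)=\rho_i^{-m}(W+\phi_i)\Big(\frac{x-x_i}{\rho_i}\Big).
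\]
For each $x$, at most one index satisfies $|x-x_i|<d_i/2$. The terms $U_i(x)$ with other indices are controlled by \eqref{eq:adm}, since $W_i\leq\mu_iG(\cdot-x_i)$. Hence there is $C_1=C_1(n,\alpha)$ such that
\begin{equation}\label{eq:rest}
u\leq C_1b\ \text{ outside }\textstyle\bigcup_iD_i,\qquad0\leq u-U_i\leq C_1b_i\ \text{ in }\bar D_i.
\end{equation}
In particular, $u<\tau_i:=(C_1+3)b_i$ on $\p D_i$. We split $f(u)$ into the densities
\[
\nu_i=\big(f(u)-f(\tau_i)\big)_+\mathbf 1_{D_i},\qquad\nu_0=\Big(f(u)-\sum_i\nu_i\Big)\mathbf 1_{B_{r_0}}.
\]
Here the index $0$ is never used for a spike. Finally, set
\[
E_i(y)=\rho_i^{m+2}\nu_i(x_i+\rho_iy)-g(W(y))-g'(W(y))\phi_i(y).
\]
Let $(\hat\phi_i,c_i)$ be the pair given by Lemma \ref{lemma:linear} for $E=E_i$, and put
\[
\hat v=G*\nu_0,\qquad\tilde\nu_i=\nu_i+c_iZ_i.
\]

\begin{lemma}\label{lemma:map}
For every small $\eta$, one can choose $\kappa$ and $\e$ so that the following holds for all states, provided that $r_0$ is small in terms of $n$, $\alpha$ and $\beta$. We have
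\[
0\leq\nu_0\leq Cb^\alpha,\qquad0\leq\hat v\leq b,\qquad|E_i|\leq\eta W^p,\qquad\|\hat\phi_i\|+|c_i|\leq\eta.
\]
The density $\tilde\nu_i$ is supported within distance $\eta d_i$ of $x_i$. Both $\int\tilde\nu_i$ and $\int|\tilde\nu_i|$ equal $(1+O(\eta))\mu_i$.
\end{lemma}

\begin{proof}
The bound on $\nu_0$ follows from \eqref{eq:rest}, because $\nu_0=\min\{f(u),f(\tau_i)\}$ in $D_i$. If $\beta=0$, it gives $\hat v\leq Cr_0^2$. If $\beta>0$, then $b^\alpha\leq r_0^{2-(\alpha-1)\beta}|x|^{-\beta-2}$ in $B_{r_0}$, and so $\hat v\leq C_\beta r_0^{2-(\alpha-1)\beta}b$. In both cases $\hat v\leq b$ for small $r_0$.

To estimate $E_i$, let $\delta=\rho_i^mb_i\leq\e$. In the variable $y$, the ball $D_i$ becomes $\{W>\delta\}$, and $E_i=0$ outside this set. Inside it, \eqref{eq:rest} and the scaling of $f$ show that
\[
\rho_i^{m+2}\nu_i=\big(f(V)-f((C_1+3)\delta)\big)_+,\qquad\text{where }V=W+\phi_i+O(\delta).
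\]
Where $\delta<W\leq\delta^{1/2}$, the terms involving $g$ vanish, and
\[
|E_i|\leq CW^\alpha\leq C\e^{(\alpha-p)/2}W^p.
\]
Where $W>\delta^{1/2}$, we have $V\leq3W$ and $f((C_1+3)\delta)\leq C\e^{\alpha/2}W^\alpha$. Since $g\in C^{1,q-1}$ vanishes on $(-\infty,1]$, we also have there
\[
|g(V)-g(W)-g'(W)\phi_i|\leq C(\eta^q+\e)\mathbf 1_{\{W\geq1/3\}}.
\]
Together with \eqref{eq:f-g}, these bounds give
\[
|E_i|\leq C(\eta^q+\kappa^{-c}+\e^c)W^p\quad\text{in }\R^n.
\]
As $q>1$, we can choose $\eta$, and then $\kappa$ and $\e$, so that $|E_i|\leq\eta W^p$ and, by Lemma \ref{lemma:linear}, $\|\hat\phi_i\|+|c_i|\leq\eta$.

The claim about the support holds for small $\e$ by our bound on the radius of $D_i$. The last claim holds because, after rescaling, $\tilde\nu_i$ becomes $g(W)+g'(W)\phi_i+E_i+c_iZ$.
\end{proof}

The forces acting on the $i$-th spike are defined by
\[
F_{i0}=\int\tilde\nu_i\,\p_n(G*\nu_0)\,dx,\qquad F_{ij}=\int\tilde\nu_i\,\p_n(G*\tilde\nu_j)\,dx\quad(j\neq i,0),
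\]
and the total force is $F_i=F_{i0}+\sum_{j\neq i,0}F_{ij}$. For two distinct spikes, the oddness of $\p_nG$ and Lemma \ref{lemma:map} give
\begin{equation}\label{eq:pair}
F_{ij}=-F_{ji}=(1+O(\eta))\,\gamma\mu_i\mu_j\,\frac{(x_j-x_i)\cdot e_n}{|x_j-x_i|^n}.
\end{equation}

\begin{lemma}\label{lemma:balance}
Suppose that a state satisfies $\hat v=v$ and $\hat\phi_i=\phi_i$ for all $i$. Then
\[
-\Delta u=f(u)+\sum_ic_iZ_i\quad\text{in }B_{r_0}\setminus\{0\},
\]
and $c_i=0$ whenever $F_i=0$.
\end{lemma}

\begin{proof}
The hypotheses mean that $v=G*\nu_0$ and $U_i=G*\tilde\nu_i$. This gives the equation, and $u$ is smooth by elliptic regularity.

The density $\tilde\nu_i$ exerts no force on itself, so $F_i=\int\tilde\nu_i\,\p_nu\,dx$. In $D_i$, the density $\nu_i$ is a function of $u$ that vanishes near $\p D_i$. Hence $\int\nu_i\,\p_nu\,dx=0$, and
\[
F_i=-c_i\int u\,\p_nZ_i\,dx=c_i\rho_i^{n-3-2m}\Big(\int Z\,\p_nW\,dy+O(\eta+\e)\Big).
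\]
The last factor is positive by \eqref{eq:Z}.
\end{proof}

The positions of the spikes will be found together with the functions $\phi_i$ and $v$. Let $\mathcal P$ be a countable product of compact intervals. Suppose that $\mathcal P$ parametrizes admissible configurations with fixed scales, in such a way that each $x_i$ is continuous on $\mathcal P$ and $x_i\ra0$ uniformly on $\mathcal P$. We give the set of states over $\mathcal P$ the product topology, with locally uniform convergence for $v$ and for each $\phi_i$.

\begin{lemma}\label{lemma:fixed}
The forces $F_{ij}$ and $F_i$ depend continuously on the state. If $\Psi$ is a continuous map from the states into $\mathcal P$, then some state has $\hat v=v$, $\hat\phi_i=\phi_i$ for all $i$, and parameter equal to its image under $\Psi$. If all the configurations are symmetric under $x_n\mapsto-x_n$, the same is true within the class of symmetric states.
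\end{lemma}

\begin{proof}
Along a convergent sequence of states, $u$ converges locally uniformly away from the origin, since $\sum\mu_i<\infty$. Hence $\nu_0$, $\nu_i$ and $E_i$ converge pointwise, under the bounds of Lemma \ref{lemma:map}. Note that $b^\alpha$ is locally integrable, as $\alpha\beta<m+2<n$.

The functions $\hat v$ and $\hat\phi_i$ are locally bounded in $C^1$, uniformly over all states. By dominated convergence and the uniqueness in Lemma \ref{lemma:linear}, $\hat v$, $\hat\phi_i$ and $c_i$ depend continuously on the state. So do the $F_{ij}$. So does $F_i$, because $|F_{ij}|\leq C\mu_i\mu_jd_i^{1-n}$ for $j\neq0$, and $d_i$ is bounded below on $\mathcal P$ by \eqref{eq:adm}.

Thus $(\Psi,(\hat\phi_i),\hat v)$ is a continuous map from a closed convex subset of a Fr\'echet space into a compact subset of itself. The Schauder--Tychonoff theorem provides a fixed point. For the last assertion, note that $Z$ is odd in $x_n$, so the construction of $\hat\phi_i$ and $\hat v$ commutes with the reflection.
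\end{proof}

It remains to exhibit configurations that can be balanced. We fix $\eta$ so small, in terms of $n$ and $\alpha$, that the errors $O(\eta)$ below do not affect the stated inequalities. This determines $\kappa$, $\e$ and $f$. We also fix a scale $\lambda<1$ with
\[
\vartheta:=\lambda^{n-2-m}\leq\eta^n.
\]
A spike of scale $\lambda^k$ has mass $\mu_k=\mathfrak m\vartheta^k$. We begin with the simpler of the two configurations, a chain under constant tension.

\begin{proof}[Proof of Theorem \ref{th2}(ii)]
The hypothesis says that $m>\frac{n-3}2$. Choose $\beta$ and $\beta'>0$ with
\[
\frac{n-3}2<\beta<m,\qquad\alpha\beta-1<\beta'<\frac{n-1}2.
\]
For $k\geq k_0$, take $\rho_k=\lambda^k$ and $x_k=s_ke_n$. The parameters are
\[
s_k\in[\bar s_k/2,2\bar s_k],\qquad\text{where }\bar s_k=(\mu_k\mu_{k+1})^{\frac1{n-1}}.
\]
Then $s_{k+1}\leq\eta s_k$ and $d_k\geq s_k/2$. With constants that depend on $\vartheta$ but not on $k_0$, we have $\mu_k\asymp s_k^{(n-1)/2}$ and, for small $|x|$,
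\[
\sum_k\frac{\mu_k}{(d_k+|x-x_k|)^{n-2}}\leq C_\vartheta\,|x|^{-\frac{n-3}2}\log\frac1{|x|}.
\]
Since $2(n-2-m)<n-1$, we also have $\rho_k=o(s_k)$, and so $\rho_k^mb_k\ra0$. Thus all these configurations are admissible if $r_0$ is small and $k_0$ is large.

From $\nu_0\leq C|x|^{-1-\beta'}$ we get $|\nabla G*\nu_0|\leq C_{\beta'}|x|^{-\beta'}$. Hence $|F_{k0}|\leq C_{\beta'}\mu_ks_k^{-\beta'}$. These bounds decay geometrically, and their sum is at most $\eta$ for large $k_0$. Define the tension in the $k$-th gap by
\[
T_k=\sum_{j>k}\Big(F_{j0}+\sum_{k_0\leq i\leq k}F_{ji}\Big).
\]
The series converges uniformly, so $T_k$ is continuous. By \eqref{eq:pair}, $T_{k-1}-T_k=F_k$ for $k>k_0$.

For $i\leq k<j$, formula \eqref{eq:pair} gives
\[
F_{ji}=(1+O(\eta))\,\gamma\,(\bar s_i/s_i)^{n-1}\vartheta^{j-i-1}.
\]
The term with $i=k$ and $j=k+1$ dominates the sum, and therefore
\[
T_k=(1+O(\eta))\,\gamma\,(\bar s_k/s_k)^{n-1}.
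\]
It follows that $s_k(T_k/\gamma)^{1/(n-1)}$ belongs to $[\bar s_k/2,2\bar s_k]$. We take these numbers as the components of $\Psi$ in Lemma \ref{lemma:fixed}. At the resulting state, $T_k=\gamma$ for all $k$, so $F_k=0$ for $k>k_0$. By Lemma \ref{lemma:balance}, $u$ is a positive solution of $-\Delta u=f(u)$ for $0<|x|<s_{k_0}/2$.

From here on, constants may depend on the solution. For small $|x|$,
\[
u(x)\geq\frac12\sum_kW_k(x)\geq c\sum_{s_k\geq|x|}s_k^{\frac{3-n}2},
\]
which tends to infinity as $x\ra0$. Near the origin we have $-\Delta u=\nu_0+\sum\nu_k$ in the sense of distributions, and
\[
\int_{B_r}\nu_0\,dx\leq Cr^{n-\alpha\beta}=o(r^{\frac{n-1}2}).
\]
Hence $r^{n-1}|\bar u'(r)|\asymp r^{(n-1)/2}$, and $\omega(r)\asymp r^{(3-n)/2}$.

Finally, let $\psi(x)=x_n\psi_0(|x|)$, where $0\leq\psi_0\in C_c^\infty(1/2,2)$ and $\psi_0=1$ on $[3/4,5/4]$. The function $\Delta\psi$ has zero average on every sphere about the origin. If \eqref{eq:mean} held, integration by parts would give
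\[
\int\psi(x/s_k)\,(-\Delta u)\,dx=o\big(s_k^{n-2}\omega(s_k)\big)=o(\mu_k).
\]
But the left side equals $\int\psi(x/s_k)\,\nu_k\,dx+o(\mu_k)$, which is at least $\mu_k/2$ for large $k$. So \eqref{eq:mean} fails. Rescaling to $B_1$ completes the proof.
\end{proof}

In the second configuration, each pair of spikes is held apart by the pull of the previous pairs. Spikes of arbitrarily small mass, and hence of arbitrarily great height, are then placed at points where the field vanishes.

\begin{proof}[Proof of Theorem \ref{th2}(i)]
Take $\beta=0$, fix $r_0$ as in Lemma \ref{lemma:map}, and work with symmetric states. For $k\geq k_0$, we place {\it heavy} spikes of scale $\lambda^k$ at $\pm s_ke_n$. For $k>k_0$, we also place {\it light} spikes at $\pm\ell_ks_ke_n$. Their scale $\rho_k'$ will be chosen at the end, subject to their mass satisfying $\mu_k'\leq\eta\mu_k$. The spikes with index $k$ form the $k$-th generation.

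Write
\[
\xi_k=\frac{\mu_k}{s_k^n},\qquad\Lambda_k=2(n-1)\sum_{k_0\leq j<k}\xi_j.
\]
We set $s_{k_0}=\mu_{k_0}^{1/(n-1)}$, so that $\xi_{k_0}=1/s_{k_0}$. For $k>k_0$, the parameters are
\[
a_k=\frac{\xi_k}{\Lambda_k}\in[2^{n-2},2^n],\qquad\ell_k\in[3/2,4].
\]
They determine the $s_k$ recursively. By induction, $2\xi_k\leq\xi_{k+1}\leq C\xi_k$, and hence
\begin{equation}\label{eq:ratio}
c\,\vartheta^{1/n}\leq\frac{s_{k+1}}{s_k}\leq\vartheta^{1/n}\leq\eta.
\end{equation}
Every spike of generation $k$ has $d_i\geq s_k/4$. Therefore
\begin{equation}\label{eq:sum}
\sum_i\mu_id_i^{2-n}\leq C\sum_k\xi_ks_k^2\leq Cs_{k_0},
\end{equation}
and the configurations are admissible for large $k_0$. We have $\Lambda_k\geq2^{k-k_0}/s_{k_0}$, while \eqref{eq:ratio} gives $\log(s_{k_0}/s_k)\leq C_\vartheta(k-k_0)$. So we may also assume that
\begin{equation}\label{eq:log}
\log(1/s_k)\leq\eta\Lambda_k\quad\text{for }k>k_0.
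\end{equation}
These choices do not depend on the scales $\rho_k'$.

Let $k>k_0$, and let $x$ lie in the support of a spike of generation $k$ on the positive half-axis. Then $|x|\leq5s_k$. We estimate the $x_n$-derivative, at $x$, of the potentials of the remaining densities.

A heavy pair of generation $j<k$ has a potential that is even in $x_n$. In $B_{5s_k}$, its second derivative in $x_n$ is $2(n-1)\gamma\xi_j(1+O(\eta))$. For the light pair of that generation, the second derivative is $O(\eta\xi_j)$. Altogether, the earlier generations contribute $\gamma\Lambda_kx_n(1+O(\eta))$.

The later generations, together with the light spikes of generation $k$ other than the one containing $x$, have total mass $O(\eta\mu_k)$. They lie at distance at least $s_k/8$ from $x$. They therefore contribute $O(\eta\xi_ks_k)=O(\eta\Lambda_ks_k)$.

The density $\nu_0$ is bounded, even in $x_n$, and supported in $\bar B_{r_0}$. So $\p_nG*\nu_0$ is log-Lipschitz and vanishes on $\{x_n=0\}$. By \eqref{eq:log}, it contributes $O(s_k\log(1/s_k))=O(\eta\Lambda_ks_k)$.

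For the heavy spikes of generation $k$ we use \eqref{eq:pair}. The total forces $F_k$ on the heavy spike and $F_k'$ on the light spike are thus
\begin{align*}
F_k&=\gamma\mu_k\Lambda_ks_k\big[1-2^{1-n}a_k+O(\eta)\big],\\
F_k'&=\gamma\mu_k'\Lambda_ks_k\big[\ell_k-a_k(\ell_k-1)^{1-n}-a_k(\ell_k+1)^{1-n}+O(\eta)\big].
\end{align*}
In particular, $F_k>0$ when $a_k=2^{n-2}$, and $F_k<0$ when $a_k=2^n$. Likewise, $F_k'<0$ when $\ell_k=3/2$, and $F_k'>0$ when $\ell_k=4$.

Let the components of $\Psi$ be the projections of $a_k+F_k$ onto $[2^{n-2},2^n]$ and of $\ell_k-F_k'$ onto $[3/2,4]$. At the state given by Lemma \ref{lemma:fixed}, the above signs exclude the endpoints of these intervals. Hence $F_k=F_k'=0$ for all $k>k_0$. By symmetry and Lemma \ref{lemma:balance}, $u$ is a positive solution of $-\Delta u=f(u)$ for $0<|x|<s_{k_0}/2$. Its spherical averages are at most $1+2\sum_i\mu_iG(x_i)$, which is finite by \eqref{eq:sum}.

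It remains to choose the light scales. Fix a scale $\rho<s_{k_0}/2$. By \eqref{eq:ratio}, the number $\ell_ks_k/\rho$ has a positive lower bound $t_k$ that is independent of the parameters. Choose $\rho_k'$ so small that, in addition to $\mu_k'\leq\eta\mu_k$,
\[
\frac12\Big(\frac\rho{\rho_k'}\Big)^m\geq k\max_{[\min\{t_k,1\},\,1]}\varphi.
\]
Since $u(\ell_ks_ke_n)\geq\frac12(\rho_k')^{-m}$, the function $\rho^mu(\rho x)$ solves \eqref{eq:main} and is at least $k\varphi(|x|)$ at the point $x=\rho^{-1}\ell_ks_ke_n$, for all large $k$. These points tend to the origin, which proves the theorem.
\end{proof}

\end{document}
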